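# Universal decay of a dark state beyond integrability and weak dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correlated loss on neighboring sites leaves one single-particle mode dark. For the XX chain at weak dissipation, a kinetic theory of free fermions predicts that this mode nevertheless empties as $1/\log t$. Here, we prove this law directly from the master equation and show that it needs neither integrability nor weak dissipation. We treat spin-$\frac12$ chains with arbitrary finite-range Ising couplings, and soft-core bosons with a finite occupation cutoff and any nonzero finite-range pair potential. For any ratio of hopping to loss and sufficiently low initial filling, the dark mode decays as $\pi/(2\log\Gamma t)$ and the density as $\sqrt\pi/(4\sqrt{\Gamma t}\log\Gamma t)$. The amplitudes do not depend on the sign, strength or range of the interaction. The proof is a renormalization group for the full density matrix, with errors controlled up to infinite time.

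Destructive interference can protect a collective excitation from decay. When such dark or subradiant excitations interact, the protection is only partial, and the system relaxes slowly [1,2]. A minimal example is the XX chain with correlated loss on neighboring sites, for which simulations gave anomalous and mutually inconsistent decay exponents [3–5].

Daraban, Safavi-Naini, Schachenmayer and Maghrebi [6] traced these exponents to a logarithm. They used a time-dependent generalized Gibbs ensemble (GGE) [7,8], whose kinetic equation for this chain was first derived in Ref. [5]. With a scaling ansatz, they found that the inverse population of the dark mode grows as $(2/\pi)\log\Gamma t$. The kinetic approach has since been applied to intermediate times [5] and to emission into free space [9]. It requires an integrable Hamiltonian, and it takes the limit of weak dissipation before that of long times.

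Outside this regime, the evidence is numerical. Simulations in Ref. [6] suggest a logarithm for soft-core bosons too. However, for the spin chain at finite dissipation, the fitted coefficients there are about twice the predicted ones. This leaves open whether the amplitude depends on the loss rate or on the interaction.

In this work, we prove that at low initial filling it depends on neither. The result holds for the exact dynamics of an infinite chain, and it covers nonintegrable Hamiltonians and attractive interactions with bound states. We first show that any interaction makes contact between particles lossy. We then construct a renormalization map for the density matrix and show that it has a single marginal direction, whose flow is fixed by a two-body problem.

*Model.—*We consider bosons on an infinite chain with at most $q<\infty$ particles per site. All operators are projected onto this space. The state obeys

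$$
\dot\rho=-i[H,\rho]+\Gamma\sum_j\Big(L_j\rho L_j^\dagger-\tfrac12\{L_j^\dagger L_j,\rho\}\Big),\qquad L_j=b_{j+1}-b_j,\tag{1}
$$

with

$$
H=-J\sum_j(b_j^\dagger b_{j+1}+{\rm h.c.})+V,\qquad V=\frac{v_0}{2}\sum_j\hat n_j(\hat n_j-1)+\sum_j\sum_{r=1}^{r_0}v_r\hat n_j\hat n_{j+r}.\tag{2}
$$

The couplings are real and $1\le r_0<\infty$. We call the model *interacting* if $q=1$ or some $v_r\ne0$. The case $q=1$ contains the XX chain, the XXZ chain and its nonintegrable longer-range versions. The case $q\ge2$, $v_0\neq0$ contains the Bose-Hubbard chain with an arbitrary occupation cutoff.

Initially, each site independently holds one particle with probability $z$ and is otherwise empty. We study the density $n(t)$ and the momentum distribution $n_k(t)=\sum_re^{-ikr}\langle b_0^\dagger b_r\rangle$. A single particle decays at the rate $\Gamma\epsilon_k$, where $\epsilon_k=2-2\cos k$, so $n_0(t)$ is the population of the dark mode. We define

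$$
p_t(r)=\int_{-\pi}^{\pi}\frac{{\rm d}k}{2\pi}e^{ikr-t\epsilon_k},\qquad p_t(0)\sim(4\pi t)^{-1/2}.\tag{3}
$$

Free bosons would have $n_0=z$ and $n=zp_{\Gamma t}(0)$.

*Universal decay.—*Our main result is the following.

**Theorem.** *For every interacting model and every $\Gamma>0$, there are constants $z_*,t_*,C>0$ such that, for $0<z\le z_*$ and all $t\ge t_*$,*

$$
\Big|\frac1{n_0(t)}-\frac1z-\frac2\pi\log\Gamma t\Big|\le C\big[1+\log(1+z\log\Gamma t)\big],\tag{4}
$$

$$
\sup_k\big|n_k(t)-n_0(t)e^{-\Gamma\epsilon_kt}\big|\le Cn_0(t)^2,\qquad\Big|\frac{n(t)}{p_{\Gamma t}(0)}-n_0(t)\Big|\le Cn_0(t)^2 .\tag{5}
$$

*In particular, as $t\to\infty$ at fixed $z$,*

$$
n_0(t)\sim\frac{\pi}{2\log\Gamma t},\qquad n(t)\sim\frac{\sqrt\pi}{4\sqrt{\Gamma t}\,\log\Gamma t}.\tag{6}
$$

The hopping, the interaction and the cutoff enter only through $z_*$, $t_*$ and $C$. Equation (4) also describes the crossover from free decay: $n_0=(1/z+\frac2\pi\log\Gamma t)^{-1}$ with a relative error $O(z)$, uniformly in $t\ge t_*$. The relative error in Eq. (6) is $O(\log\log t/\log t)$. A $\log\log t$ correction is known within the kinetic theory (see Sec. 6 of Ref. [5]); we do not compute its coefficient.

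We now describe the proof, which is given in full in the Supplemental Material (SM). From here on, $\Gamma=1$.

*Loss at contact.—*The state commutes with the particle number $N$, so Eq. (1) can be written as

$$
\dot\rho=-A\rho-\rho A^\dagger+\sum_jL_j\rho L_j^\dagger,\qquad A=DK+iV,\quad K=\sum_jL_j^\dagger L_j,\quad D=\tfrac12+iJ.\tag{7}
$$

The instantaneous loss rate $A+A^\dagger=K$ does not depend on $V$. However, a wave function that is flat across a contact acquires a position-dependent phase from $V$, and then decays. We capture this with a local change of norm $S$, for which

$$
SAS^{-1}+{\rm h.c.}\ \ge\ c\,(K+P),\qquad c>0,\tag{8}
$$

where $P$ counts short blocks that hold at least two particles. It follows that the evolution between jumps approaches that of hard-core bosons, in operator norm at fixed $N$. It also follows that a crowded region empties quickly.

*Renormalization.—*At times $t_m\propto M^{2m}$, we group the sites into cells of length $\ell_m\propto M^m$ and describe the state by its cumulants $\zeta^{(m)}$ on intervals of cells. A Lieb-Robinson bound allows influence to spread over a distance $t_m\gg\ell_m$, which is too weak here. We instead expand the dynamics on the diffusive scale, using Eq. (8) to control crowded cells. This makes $\zeta^{(m+1)}$ an analytic function of $\zeta^{(m)}$, with bounds independent of $m$.

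The linearized map describes an isolated cluster of particles. Such a cluster quickly shrinks to one particle, which forgets everything except its overlap with the dark mode. Hence one direction $g_m$ is marginal and all others contract:

$$
\zeta^{(m)}=u_mg_m+O(u_m^2),\qquad u_{m+1}=u_m-\beta_mu_m^2+O(u_m^3).\tag{9}
$$

This scheme follows the renormalization of parabolic equations by Bricmont, Kupiainen and Lin [10].

*The marginal coupling.—*The numbers $\beta_m$ do not depend on $z$. We can therefore read them off from the expansion $n(t)=zp_t(0)+z^2n^{(2)}(t)+\cdots$ at fixed time. For every interacting model, we show that

$$
n^{(2)}(t)=-p_t(0)\Big[\frac2\pi\log t+O(1)\Big].\tag{10}
$$

Thus $\sum_{l<m}\beta_l=\frac2\pi\log t_m+O(1)$, and summing Eq. (9) gives the theorem.

*Conclusions and outlook.—*We have shown that the logarithmic decay of the dark mode, including its amplitude, is common to all interacting chains of the form (2), at any dissipation strength. At low filling, any apparent dependence of the amplitude on $\Gamma/J$ is therefore a finite-time or finite-size effect.

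Two restrictions remain. The threshold $z_*$ is small and we have not estimated it, so the fully excited state considered in Ref. [6] is not covered. Our constants also depend on $q$, so we do not treat bosons without a cutoff. Since the expansion of the dynamics makes no use of fermions, it may also be useful for ladders and for systems with several dark modes.

---

# Supplemental Material

This supplement contains the proof of the theorem. In Sec. S.I, we derive Eq. (8) and its few-body consequences. In Sec. S.II, we construct the renormalization map, and in Sec. S.III, we analyze its linearization. In Sec. S.IV, we derive Eq. (10). Finally, in Sec. S.V, we solve the flow.

The positive constants $C,c$ may depend on $J,v,q$ and may change from line to line. Further dependence is indicated where it occurs. The generator is a sum of bounded finite-range terms, so the infinite-chain evolution $\Phi_t$ exists and obeys a Lieb-Robinson bound [11].

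## S.I. Loss at contact

In this section, we collect the estimates on which the rest of the proof is built. We represent an $N$-particle state by its symmetric wave function, set to zero on configurations that violate the cutoff. Then $\langle\psi,K\psi\rangle=\sum_a\|\nabla_a\psi\|^2$, where $\nabla_a$ is the lattice gradient for particle $a$.

### A. Spreading of particles

Particles spread diffusively even when $J\ne0$, as one sees with weights in the manner of Davies [12]. For $f\ge0$, the adjoint generator $\mathcal L^\dagger$ maps $\sum_jf_j\hat n_j$ to the one-body operator with matrix $-\bar DKf-DfK$. Each bond contributes

$$-f_{\rm av}|\nabla\psi|^2-2{\rm Re}(D\,\nabla f\,\bar\psi_{\rm av}\nabla\psi)$$

to its quadratic form, where "av" is the average over the bond. Completing the square gives

$$
\mathcal L^\dagger\Big(\sum_jf_j\hat n_j\Big)\le|D|^2\sum_j\frac{(f_{j+1}-f_j)^2}{f_{j+1}+f_j}(\hat n_j+\hat n_{j+1}).\tag{S.1}
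$$

The one-particle wave packet $\phi_{x,t}=e^{-tDK}|x\rangle$ has $\|\phi_{x,t}\|^2=p_t(0)$. Shifting the contour of its Fourier integral gives, for every $\mu>0$,

$$
|\phi_{x,t}(j)|\le C_\mu(1+t)^{-1/2}e^{-\mu|j-x|/\sqrt{1+t}}.\tag{S.2}
$$

The same bound holds for $p_t(j-x)$. Each lattice derivative adds a factor $(1+t)^{-1/2}$.

### B. A local change of norm

Divide the chain into *blocks* $B$ whose length is a fixed power of two, at least $4r_0+4$. Let $P_B$ project onto $N_B\ge2$, and let $P=\sum_BP_B$.

For later use, we allow several species of bosons in this subsection. Each species lives on a run of consecutive blocks, and each block carries at most three species. The operator $K$ sums $L^\dagger L$ over the species and over the bonds inside their domains. The potential and the cutoff refer to the total occupation.

**Lemma 1.** *There is a product $S=\bigotimes_BS_B$ such that $\frac12\le S_B\le2$, $S_B$ conserves each species, $S_B=1$ on $N_B\le1$, and*

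$$
SAS^{-1}+{\rm h.c.}\ge c(K+P),\qquad\sum(SLS^{-1})^\dagger(SLS^{-1})\le C(K+P).\tag{S.3}
$$

*The sum runs over bonds and species. Moreover, on a run $\mathcal I$ of blocks that carry the same species and contain $\ell$ sites in total,*

$$
K_{\mathcal I}+P_{\mathcal I}\ge c\,\ell^{-2}(N_{\mathcal I}-1).\tag{S.4}
$$

*Proof.* We correct the norm by a commutator, as in the theory of hypocoercivity [13]. Let $A_B=DK_B+iV_B$ contain the terms inside $B$, and let $K_0$ be the part of $K_B$ on the central bond. Define

$$F=i[K_0,V_B],\qquad F'=A_B^\dagger F+FA_B.$$

If $K_B\psi=0$, then $K_0\psi=0$ and

$$
\langle\psi,F'\psi\rangle=\langle\psi,[V_B,[K_0,V_B]]\psi\rangle=2\|K_0^{1/2}V_B\psi\|^2 .
$$

Such a $\psi$ does not depend on the positions in $B$, so it vanishes if $N_B>q$.

If $2\le N_B\le q$, the model being interacting gives $v_r\ne v_{r+1}$ for some $0\le r\le r_0$, where $v_{r_0+1}=0$. Place $N_B-1$ particles together at distance $r$ from the central bond, and move the last particle across that bond. This changes $V_B$ by $(N_B-1)(v_{r+1}-v_r)$. Hence $K_0^{1/2}V_B\psi\neq0$ unless $\psi=0$.

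Thus $F'$ is positive definite on the kernel of $K_B$ in the sector $N_B\ge2$. This sector is finite dimensional, so $K_B+\varepsilon F'$ is positive definite on it for small $\varepsilon>0$. On $N_B\le1$ we have $F=0$. With $S_B=(1+\varepsilon F)^{1/2}$, we obtain

$$
S_BA_BS_B^{-1}+{\rm h.c.}=S_B^{-1}(K_B+\varepsilon F')S_B^{-1}\ge c(K_B+P_B).
$$

Since $F$ acts within distance $r_0$ of the central bond, $S$ commutes with all terms that join different blocks. This proves the first inequality. The second holds because, for a bond in $B$, the operator $SLS^{-1}-L$ is bounded and vanishes on $N_B\le1$.

For Eq. (S.4), take $N_{\mathcal I}\ge2$ and fix every variable except the position $x$ of one particle. Let $y$ be the position of another particle. Then

$$\sum_x|\psi(x)|^2\le2\ell|\psi(y)|^2+2\ell^2\sum_x|\nabla\psi(x)|^2.$$

Sum over the other variables and over the particles. The number of particles that share a site is at most $CP_{\mathcal I}$, so $N_{\mathcal I}\le C\ell P_{\mathcal I}+2\ell^2K_{\mathcal I}$. ∎

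### C. Approach to hard-core bosons

We return to one species. Let $\Theta$ project onto configurations with no multiply occupied site. Set $K_{\rm h}=\Theta K\Theta$ and $U_t=e^{-tDK_{\rm h}}\Theta$. Let $Q$ project onto configurations in which some pair is within distance $r_0$.

**Lemma 2.** *Fix $N$, and let the constants depend on it. If $\dot\psi=-A\psi+Qf$, then*

$$
\int_{t_1}^{t_2}\langle\psi_s,(K+Q)\psi_s\rangle{\rm d}s\le C\Big(\|\psi_{t_1}\|^2+\int_{t_1}^{t_2}\|f_s\|^2{\rm d}s\Big).\tag{S.5}
$$

*Furthermore,*

$$
\|QU_t\|+\|U_tQ\|\le C(1+t)^{-3/4},\tag{S.6}
$$

$$
\int_0^t\|(e^{-sA}-U_s)\psi\|^2{\rm d}s\le C\sqrt{1+t}\,\|\psi\|^2,\qquad\|e^{-tA}-U_t\|\le C(1+t)^{-1/4}.\tag{S.7}
$$

*Proof.* Moving a particle onto its partner in at most $r_0$ steps shows that $Q\le C(K+P)$. At fixed $N$, the operators $S^{\pm1}$ are bounded and equal $1$ where $P=0$. Hence $S^{\pm1}(K+P)S^{\pm1}\le C(K+P)$. For $\varphi=S\psi$, Lemma 1 gives

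$$\partial_t\|\varphi\|^2\le-c\langle\varphi,(K+P)\varphi\rangle+2\|QS\varphi\|\|f\|.$$

Absorbing the last term and integrating gives Eq. (S.5).

Multiplying by the sign of the particle ordering maps $K_{\rm h}$ to the operator $K$ of free fermions [14]. An antisymmetric function $f$ vanishes at contact, so its values near contact are bounded by its gradient. The inequality $\sup|h|^2\le2\|h\|\|\nabla h\|$ then gives $\|Qf\|^2\le C\|\nabla_1f\|\|\nabla_1^2f\|$. Since $\|\nabla_1^le^{-tDK}\|\le C(1+t)^{-l/2}$, and likewise for $\bar D$, Eq. (S.6) follows.

Finally, let $\psi_t=e^{-tA}\psi$ and $W=D\Theta K(1-\Theta)+i\Theta V$. Then $W=QWQ$, and

$$
\Theta\psi_t-U_t\psi=-\int_0^tU_{t-s}W\psi_s\,{\rm d}s.\tag{S.8}
$$

Equations (S.5) and (S.6), Young's convolution inequality and $1-\Theta\le Q$ give the first bound in Eq. (S.7). By complex conjugation, it also holds for the adjoints. The second bound follows by averaging over $s\in[0,t]$ in

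$$
\langle\varphi,(e^{-tA}-U_t)\psi\rangle=\langle e^{-(t-s)A^\dagger}\varphi,(e^{-sA}-U_s)\psi\rangle+\langle(e^{-(t-s)A^\dagger}-U_{t-s}^\dagger)\varphi,U_s\psi\rangle .\qquad∎
$$

## S.II. The renormalization map

In this section, we show that evolution over a diffusive time acts analytically on cumulants, uniformly in the length scale.

### A. Cumulants and norms

Group the sites into *cells* whose length is a power of two. For an interval $I$ of $|I|$ cells, let $\rho_I$ be the reduced state. Let $\omega$ denote the vacuum projector on any region. We use the Boolean cumulants [15]

$$
\zeta_I=\sum_{I=I_1\cup\dots\cup I_l}(-1)^{l-1}\rho_{I_1}\otimes\dots\otimes\rho_{I_l}-\delta_{|I|,1}\,\omega,\tag{S.9}
$$

where the sum runs over partitions of $I$ into consecutive intervals. Inclusion-exclusion over the cuts inverts this relation:

$$
\rho_I=\sum_{\text{disjoint }I_1,\dots,I_l\subset I}\zeta_{I_1}\otimes\dots\otimes\zeta_{I_l}\otimes\omega.\tag{S.10}
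$$

The sum runs over sets of intervals, including the empty set.

All density matrices and cumulants commute with $N$, and we extend them by the vacuum outside their support. For $\lambda\ge1$, define

$$
\|\sigma\|_\lambda={\rm Tr}\,|\lambda^N\sigma|,\qquad\|\zeta\|=\sup_Ie^{|I|}\|\zeta_I\|_\lambda .\tag{S.11}
$$

The first norm is multiplicative on tensor products and does not increase under partial traces.

### B. Expansion on the diffusive scale

Take cells of length $\ell$ and a duration $T\in[\ell^2/2,4\ell^2]$. We label each particle by a nearby cell, and attach a complex parameter to each change of label. This adapts the random-walk expansion with decoupling parameters used by Balaban in constructive field theory; see Ref. [16].

For each cell $\alpha$, introduce a species that lives on the cells $\alpha-1,\alpha,\alpha+1$. Write $\tilde K$ for the operator $K$ of these species. Choose functions $0\le\chi_\alpha\le1$ that equal one on cell $\alpha$ and vanish at the ends of the domain and outside it. We take $|\nabla\chi_\alpha|\le C/\ell$ and $|\nabla^2\chi_\alpha|\le C/\ell^2$. On one-particle wave functions, define

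$$
(\iota\psi)_\alpha=1_\alpha\psi,\qquad\Sigma\varphi=\sum_\alpha\chi_\alpha\varphi_\alpha,\qquad(R_\kappa\varphi)_\alpha=\kappa_\alpha1_\alpha\sum_{\alpha'}[K,\chi_{\alpha'}]\varphi_{\alpha'},
$$

where $1_\alpha$ is the indicator of cell $\alpha$. Then $\Sigma\iota=1$ and $\Sigma(\tilde K+R_1)=K\Sigma$.

We extend $\iota$ and $\Sigma$ to many particles as tensor powers, and $R_\kappa$ as a one-body operator. Both $\iota$ and $\Sigma$ preserve positions, so they commute with $V$ and with the cutoff. Set

$$
\tilde A_\kappa=D(\tilde K+R_\kappa)+iV,\qquad\tilde L_j=\sum_\alpha\big[\chi_\alpha(j+1)b_{j+1,\alpha}-\chi_\alpha(j)b_{j,\alpha}\big].
$$

Let $\tilde\rho_s$ solve

$$
\dot{\tilde\rho}=-\tilde A_\kappa\tilde\rho-\tilde\rho\tilde A_{\bar\kappa}^\dagger+\sum_j\tilde L_j\tilde\rho\tilde L_j^\dagger,\qquad\tilde\rho_0=\iota\sigma\iota^\dagger,\tag{S.12}
$$

and define $\Phi^\kappa\sigma=\Sigma\tilde\rho_T\Sigma^\dagger$. This is analytic in $\kappa$. Since $\Sigma\tilde A_1=A\Sigma$ and $\Sigma\tilde L_j=L_j\Sigma$, we have $\Phi^{\kappa=1}=\Phi_T$.

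**Lemma 3.** *There is a constant $\lambda_0$ with the following property. Let $\Lambda\ge1$, let $\ell$ be large enough given $\Lambda$, and let $|\kappa_\alpha|\le1+e^{40}$. If $\sigma$ is supported on a finite set $X$ of cells, then*

$$
\|\Phi^\kappa\sigma\|_\Lambda\le C_\Lambda^{|X|}\|\sigma\|_{\lambda_0}.\tag{S.13}
$$

Because $\lambda_0$ does not depend on $\Lambda$, this bound can be iterated.

*Proof.* By the singular value decomposition, it suffices to take $\sigma=|\psi\rangle\langle\psi'|$ with a definite particle number. Expand Eq. (S.12) in jumps and apply the Cauchy-Schwarz inequality to the sum over jump records. This reduces the claim to $\psi=\psi'$ and to the positive evolution in which $\tilde A_{\bar\kappa}^\dagger$ is replaced by $\tilde A_\kappa^\dagger$.

Let $\mu=\log\Lambda$, and let $d_\alpha$ be the distance in cells from $\alpha$ to $X$. With a constant $\nu$ chosen below, set

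$$
\gamma_\alpha(s)=\exp\big[\nu(2-s/T)+\min(\mu,\,d_\alpha+\mu s/T)\big],\qquad\Omega_s=\prod_\alpha\gamma_\alpha(s)^{N_\alpha},
$$

where $N_\alpha$ counts species $\alpha$. This weight commutes with $\tilde K$, $V$ and $S$. Let $\hat\rho_s=\Omega_s^{1/2}S\tilde\rho_sS\Omega_s^{1/2}$. The derivative of ${\rm Tr}\hat\rho_s$ has four contributions, each bounded by the expectation in $\hat\rho_s$ of an operator.

1. The term $D\tilde K+iV$ contributes at most $-c(\tilde K+P)$, by Lemma 1.
2. The operator $R_\kappa$ is a sum of local terms $\ell^{-1}b^\dagger L$ and $\ell^{-2}b^\dagger b$ with bounded coefficients. It connects equal or adjacent labels, whose weights differ by at most a factor $e$. By Eq. (S.3) and Cauchy-Schwarz, it contributes at most $\frac c4(\tilde K+P)+C\ell^{-2}N$.
3. Each $\tilde L_j$ is a bounded combination of terms $L$ and $\ell^{-1}b$, and $\gamma_\alpha\ge e^\nu$. The jumps contribute at most $Ce^{-\nu}(\tilde K+P+\ell^{-2}N)$.
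4. The time dependence of $\Omega_s$ contributes at most $(\mu N_{\rm near}-\nu N)/T$. Here $N_{\rm near}$ counts the particles located within $\mu+1$ cells of $X$.

The constants $C,c$ do not depend on $\mu$ or $\nu$. We can therefore fix $\nu\ge\log6$, independently of $\mu$, so that the total is at most $-\frac c2(\tilde K+P)+\mu N_{\rm near}/T$.

Now divide each near cell into $h$ equal pieces and apply Eq. (S.4) to each piece. For a power of two $h$ with $h^2\ge C\mu$, the total is at most $\mu h(2\mu+3)|X|/T$. Hence ${\rm Tr}\hat\rho_T\le C_\Lambda^{|X|}{\rm Tr}\hat\rho_0$.

Finally, we have $\Sigma^\dagger\Sigma\le3^N$, $2^{-N}\le S^2\le2^N$ and $\Omega_T=(e^\nu\Lambda)^N$. Thus ${\rm Tr}(\Lambda^N\Sigma\tilde\rho_T\Sigma^\dagger)\le{\rm Tr}\hat\rho_T$. Initially only labels in $X$ occur, so ${\rm Tr}\hat\rho_0\le\|\sigma\|_{\lambda_0}$ with $\lambda_0=2e^{2\nu}$. ∎

For a finite set $Y$ of cells, let $\Phi^Y$ collect the Taylor terms of $\Phi^\kappa$ that contain exactly the variables $\kappa_\alpha$ with $\alpha\in Y$, evaluated at $\kappa=1$. Then $\Phi_T=\sum_Y\Phi^Y$, and Cauchy's estimate gives

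$$
\|\Phi^Y\sigma\|_\Lambda\le e^{-40|Y|}C_\Lambda^{|X|}\|\sigma\|_{\lambda_0}.\tag{S.14}
$$

Only species in $X\cup Y$ occur in $\Phi^Y\sigma$. Group these labels into clusters according to the overlaps of the intervals $[\alpha-2,\alpha+2]$. Each cluster covers an interval $Z$, and different clusters cover disjoint intervals.

No term of Eq. (S.12) couples different clusters. Therefore, if $\sigma$ is a product over the clusters, so is $\Phi^Y\sigma$, and each factor is supported in its own $Z$. A cluster that contains no cell of $X$ gives zero.

### C. One step

We now start from cumulants on cells of length $\ell\ge1$. We evolve for a time $T\in[\ell'^2/2,4\ell'^2]$, where $\ell'=M\ell$, and take cumulants on cells of length $\ell'$.

Let $E_\alpha=\omega\otimes{\rm Tr}_\alpha$ reset the new cell $\alpha$ to the vacuum. Let $\Pi_{I'}$ trace out the complement of $I'$ and then apply $1-E_\alpha$ to each end cell of $I'$.

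**Proposition 4.** *Fix $\lambda\ge\lambda_0$, and let $M$ be a large enough power of two. There are $\delta_M>0$, independent of $\ell$ and $T$, and an analytic map $\mathcal R$ on the ball $\|\zeta\|<\delta_M$, with $\mathcal R(0)=0$ and $\|\mathcal R(\zeta)\|\le e^4$. A state with cumulants $\zeta$ in this ball evolves into one with cumulants $\mathcal R(\zeta)$. The linear part of $\mathcal R$ is*

$$
(\mathcal T\zeta)_{I'}=\sum_I\Pi_{I'}\Phi_T\zeta_I .\tag{S.15}
$$

*Proof.* First keep only the intervals inside a finite region. Apply the expansion of Sec. S.II B, with the new cells, to each term of Eq. (S.10). By factorization, the evolved operator is a polymer gas,

$$
\sum_{\text{disjoint }Z_1,\dots,Z_l}\eta_{Z_1}\otimes\dots\otimes\eta_{Z_l}\otimes\omega .
$$

Here $\eta_Z$ sums $\Phi^Y(\bigotimes_a\zeta_{I_a})$ over the nonempty sets $\{I_a\}$ of disjoint intervals and the sets $Y$ that together form one cluster covering $Z$.

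There are at most $2^{|Z|}$ choices of $Y$. We also have $|Y|\ge|Z|/5-|X|$ and $|X|\le\sum_a(|I_a|/M+2)$. After enlarging $C_\Lambda$, Eq. (S.14) gives

$$
\|\eta_Z\|_\Lambda\le e^{-7|Z|}\sum_{\{I_a\}\ne\emptyset}\ \prod_aC_\Lambda^{|I_a|/M+2}\|\zeta_{I_a}\|_\lambda,\qquad I_a\subset Z.\tag{S.16}
$$

Take $\Lambda=\lambda$ and $M\ge2\log C_\lambda$. The sum is then at most $e^{CM|Z|\|\zeta\|}-1$. Hence $\|\eta_Z\|_\lambda\le e^{-6|Z|}$ when $\|\zeta\|<\delta_M=1/(CM)$.

To extract cumulants, attach a complex parameter $y$, with $|y|\le e^4$, to each cut between adjacent cells. Multiply $\eta_Z$ by the parameters of the cuts inside $Z$. The modified weights obey $\sum_{Z\ni\alpha}e^{|Z|}\|\eta_Z\|_\lambda\le1$ for every cell $\alpha$.

This implies the Kotecký-Preiss condition for the activities ${\rm Tr}\,\eta_Z$. Their theorem [17] states that the partition function is then nonzero, that its logarithm is an absolutely convergent sum over clusters of polymers, and that the clusters meeting a given cell contribute at most $1$ in absolute value. Forbidding the polymers that meet $l$ given cells thus changes the partition function by a factor of modulus at most $e^l$.

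We compute the normalized reduced state on $I'$ by summing over the polymers that meet $I'$. This gives

$$
\|\rho_{I'}\|_\lambda\le e^{|I'|}\prod_{Z\cap I'\ne\emptyset}\big(1+e^{|Z|}\|\eta_Z\|_\lambda\big)\le e^{2|I'|}.
$$

The cumulant (S.9) is therefore bounded by $(2e^2)^{|I'|}$. It vanishes when the parameter of any cut inside $I'$ is zero, because the state then factorizes across that cut. The Schwarz lemma in these $|I'|-1$ parameters bounds its value at $y=1$ by

$$(2e^2)^{|I'|}e^{-4(|I'|-1)}\le e^4e^{-|I'|}.$$

All these sums converge absolutely and uniformly in the finite region. They therefore have an analytic limit as the region grows, which defines $\mathcal R$. For a physical state, the Lieb-Robinson bound identifies this limit with the infinite-chain evolution. Linearizing Eq. (S.9) around the vacuum gives $\Pi_{I'}$, and hence Eq. (S.15). ∎

## S.III. The marginal direction

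In this section, we show that $\mathcal T$ is a rank-one map plus a contraction. We fix $\vartheta\in[1,4)$ and evolve from $t=\vartheta\ell^2$ to $t'=\vartheta\ell'^2$, so that $T=t'-t$. The constants $C$ here do not depend on $M$.

### A. Fate of an isolated cluster

For an interval $I$ of old cells, define

$$
\mathcal G_I=\sum_{x\in\text{first cell of }I}\big(|\phi_{x,t'}\rangle\langle\phi_{x,t'}|-p_{t'}(0)\,\omega\big).
$$

**Lemma 5.** *There is a constant $\lambda_1\ge2$ with the following property. For each $M$ and all large enough $\ell$, there are linear functionals $w_I$, covariant under cell translations, such that every $\sigma$ supported on $I$ obeys*

$$
|w_I(\sigma)|\le C|I|\,\|\sigma\|_{\lambda_1},\qquad\|\Phi_T\sigma-\omega\,{\rm Tr}\sigma-w_I(\sigma)\mathcal G_I\|_1\le C\Big(\frac{|I|}{M}\Big)^{3/2}\|\sigma\|_{\lambda_1}.\tag{S.17}
$$

*Proof.* On sectors with $N=0$ or $2^N\ge M^2$, the claim holds with $w_I=0$. Only finitely many values of $N$ remain. By linearity, it suffices to verify the bounds for normalized pure states.

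We first bound the time and the distance over which the cluster shrinks to one particle. Place the origin at the left end of $I$ and let $\mathcal X=\sum_jj^2\hat n_j$. Unravel the evolution into quantum trajectories. Let $\tau_k$ be the time at which the particle number reaches $k$, or $T$ if that is earlier. Let $\mathcal X_k=\mathbb E\langle\mathcal X\rangle_{\tau_k}$, so that $\mathcal X_N\le N|I|^2\ell^2$.

Equation (S.1) gives $\mathcal L^\dagger\mathcal X\le4|D|^2N$. By Dynkin's formula,

$$
\mathcal X_{k-1}\le\mathcal X_k+4|D|^2k\,\mathbb E(\tau_{k-1}-\tau_k).
$$

For $k\ge2$ hard-core particles, the discrete Hardy inequality bounds $\nabla_a^\dagger\nabla_a$ from below by $[4(x_a-x_{a'})^2]^{-1}\ge(8\mathcal X)^{-1}$, for any $a'\ne a$. Hence $K_{\rm h}\ge k/(8\mathcal X)$, and

$$\int_0^\infty\|U_s\psi\|^2{\rm d}s=\langle\Theta\psi,K_{\rm h}^{-1}\Theta\psi\rangle\le\frac8k\langle\psi,\mathcal X\psi\rangle.$$

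The probability of no jump during a time $s$ is $\|e^{-sA}\psi\|^2$. Equation (S.7) therefore yields

$$
\mathbb E(\tau_{k-1}-\tau_k)\le16\mathcal X_k/k+C_k\sqrt T .
$$

Take $\ell$ so large that $kC_k\sqrt T\le\ell^2$ for all the values of $k$ involved. Then $\mathcal X_k+\ell^2$ grows by at most a factor $1+64|D|^2$ per jump. With $\lambda_1=2+128|D|^2$, we obtain

$$
\mathbb E\,\xi^2\le C\lambda_1^N\frac{|I|^2}{M^2},\qquad\xi^2\equiv\frac{\ell^2+\tau_1+\langle\mathcal X\rangle_{\tau_1}}{T}.\tag{S.18}
$$

Next we follow the last particle. If $\tau_1<T$, let $\varphi$ be its normalized state at time $\tau_1$, with Fourier transform $\hat\varphi$. Otherwise set $\varphi=0$. Define

$$w_I=\ell^{-1}\,\mathbb E|\hat\varphi(0)|^2,$$

which is linear in the initial density matrix. The Cauchy-Schwarz inequality gives

$$
|\hat\varphi(0)|^2\le C\xi\sqrt T,\qquad|\hat\varphi(k)-\hat\varphi(0)|^2\le C|k|\xi^2T .
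$$

The first estimate and Eq. (S.18) prove the bound on $w_I$.

Suppose $\xi^2\le1/2$. The conditional state at time $T$ is then $|\varphi'\rangle\langle\varphi'|+(1-\|\varphi'\|^2)\omega$, where $\varphi'=e^{-(T-\tau_1)DK}\varphi$. For $0\le x<\ell$, the Fourier transform of $\varphi'-\hat\varphi(0)\phi_{x,t'}$ is

$$
e^{-(T-\tau_1)D\epsilon_k}\big[\hat\varphi(k)-\hat\varphi(0)e^{-ikx-(t+\tau_1)D\epsilon_k}\big].
$$

The last exponential differs from $1$ by at most $C(|k|\xi\sqrt T+k^2\xi^2T)$, and $T-\tau_1\ge T/2$. Integrating over $k$ gives

$$\|\varphi'-\hat\varphi(0)\phi_{x,t'}\|\le C\xi,\qquad\|\hat\varphi(0)\phi_{x,t'}\|\le C\xi^{1/2}.$$

After averaging over $x$, the conditional state differs from $\omega+\ell^{-1}|\hat\varphi(0)|^2\mathcal G_I$ by at most $C\xi^{3/2}$ in trace norm.

If $\xi^2>1/2$, the difference is at most $C(1+\xi)\le C\xi^{3/2}$ as well. Finally, $\mathbb E\xi^{3/2}\le(\mathbb E\xi^2)^{3/4}$, and Eq. (S.18) completes the proof. ∎

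### B. Contraction

From now on, $\lambda=\max(\lambda_0,\lambda_1)$, and all families $\zeta$ are invariant under cell translations. Define

$$
g'_{I'}=\sum_{x\in\mathbb Z}\Pi_{I'}|\phi_{x,t'}\rangle\langle\phi_{x,t'}|,\qquad w[\zeta]=\sum_{I\text{ starting at cell }0}w_I(\zeta_I).\tag{S.19}
$$

**Proposition 6.** *For large $M$, and $\ell$ large enough given $M$,*

$$
\mathcal T\zeta=w[\zeta]\,g'+\mathcal E\zeta,\qquad\|w\|+\|g'\|\le C,\qquad\|\mathcal E\|\le CM^{-1/8}.\tag{S.20}
$$

*Proof.* By translation invariance and $\Pi_{I'}\omega=0$,

$$(\mathcal E\zeta)_{I'}=\sum_I\Pi_{I'}[\Phi_T\zeta_I-w_I(\zeta_I)\mathcal G_I].$$

Let $d\ge|I'|$ be the length of the shortest interval of new cells that contains both $I'$ and the first cell of $I$. The map $\Pi_{I'}$ annihilates any operator whose support misses an end cell of $I'$. The terms of Eq. (S.16) with a single interval, together with Eq. (S.2), therefore give

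$$
\|\Pi_{I'}\Phi_T\zeta_I\|_{\lambda^4}\le C^{|I|/M+2}e^{-7d}\|\zeta_I\|_\lambda,\qquad\|\Pi_{I'}\mathcal G_I\|_{\lambda^4}\le CM^{-1}e^{-7d}.
$$

The second estimate bounds $g'$, and Lemma 5 bounds $w$.

We combine these estimates with Eq. (S.17), using Hölder's inequality $\|\sigma\|_\lambda\le\|\sigma\|_1^{3/4}\|\sigma\|_{\lambda^4}^{1/4}$:

$$
\big\|\Pi_{I'}[\Phi_T\zeta_I-w_I(\zeta_I)\mathcal G_I]\big\|_\lambda\le CM^{-9/8}\,|I|^2C^{|I|/M}e^{-|I|}\,e^{-7d/4}\,\|\zeta\|.
$$

There are $M$ intervals of each length that start in a given new cell. For large $M$, the sum over $I$ is thus at most $CM^{-1/8}e^{-|I'|}\|\zeta\|$. ∎

## S.IV. The two-body problem

In this section, we derive Eq. (10). Let $N_t(y)$ be the mean particle number at time $t$ when the chain starts with two particles, at sites $0$ and $y$. Expanding the initial state in $z$ and using translation invariance gives

$$
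n^{(2)}(t)=\sum_{y\ge1}[N_t(y)-2p_t(0)].\tag{S.21}
$$

The sums involved converge absolutely by the Lieb-Robinson bound.

### A. The XX chain

For $q=1$ and $V=0$, the Jordan-Wigner transformation gives $L_j=(-1)^{N_{\le j}}d_j$ with $d_j=c_{j+1}-c_j$. For $r\ge0$, the string reverses the sign of $c_0^\dagger c_r$ exactly when $0\le j<r$. In a translation-invariant state, $G(r)=\langle c_0^\dagger c_r\rangle$ therefore obeys the exact equation

$$
\dot G(r)=G(r+1)+G(r-1)-2G(r)-2\sum_{j=0}^{r-1}\langle d_j^\dagger c_0^\dagger c_rd_j\rangle .
$$

The quartic operator vanishes on states with fewer than two particles. At order $z^2$, its expectation is taken in the two-particle operator $z^2U_sU_s^\dagger=z^2e^{-sK_{\rm h}}$. It thus obeys Wick's rule with $G=zp_s$, for every $J$.

With $\Delta_j=p_s(j)-p_s(j+1)$, we find

$$
n^{(2)}_{\rm XX}(t)=-\int_0^t{\rm d}s\sum_rp_{t-s}(r)\,\mathcal C_s(r),\qquad\mathcal C_s(r)=4|r|\Delta_0p_s(r)+2\sum_{j=0}^{|r|-1}\Delta_j\Delta_{|r|-1-j}.
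$$

We have $2\Delta_0=-\dot p_s(0)$ and $\sum_{j\ge0}\Delta_j=p_s(0)$. We also have $\sum_r|r|p_s(r)=2\int_0^sp_{s'}(0){\rm d}s'=2\sqrt{s/\pi}+O(1)$. Hence

$$
\sum_r\mathcal C_s(r)=\frac1{\pi s}+\frac1{\pi s}+O(s^{-3/2}),
$$

which agrees with the coefficient obtained from the kinetic equation in Ref. [6].

By Eq. (S.2), $|\mathcal C_s(r)|\le C(1+s)^{-3/2}e^{-|r|/\sqrt{1+s}}$. For $s\le t/2$, we use $|p_{t-s}(r)-p_t(0)|\le C(s+r^2)t^{-3/2}$. The range $s>t/2$ contributes $O(t^{-1/2})$. This proves Eq. (10) for the XX chain.

### B. General interactions

It remains to show that $n^{(2)}-n^{(2)}_{\rm XX}=O(t^{-1/2})$. Let

$$\psi_s=e^{-sA}|0,y\rangle,\qquad\psi^{\rm h}_s=U_s|0,y\rangle,\qquad\delta_s=\psi_s-\psi_s^{\rm h}.$$

After one jump, the remaining particle evolves freely. Hence

$$
N_t(y)=2\|\psi_t\|^2+2\int_0^t\big\|e^{-(t-s)K_2/2}\nabla_1\psi_s\big\|^2{\rm d}s,\tag{S.22}
$$

where $K_2$ acts on the second coordinate. The XX chain obeys the same formula with $\psi^{\rm h}$.

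We first derive bounds that are uniform in $y$. Up to signs, $\psi_s^{\rm h}$ is the Slater determinant of $\phi_{0,s}$ and $\phi_{y,s}$, so $\|\psi_s^{\rm h}\|\le Cs^{-1/2}$. Equation (S.6) then gives $\|Q\psi_s^{\rm h}\|\le Cs^{-5/4}$.

Write $\delta_{2s}=(e^{-sA}-U_s)\psi_s+U_s\delta_s$. Equations (S.6)–(S.8) yield

$$
\|\delta_{2s}\|\le Cs^{-1/4}\|\psi_s\|+Cs^{-3/4}\int_0^s\|Q\psi_{s'}\|{\rm d}s'.
$$

By Eq. (S.5), the integral over a dyadic window $[T,2T]$ is at most $C\sqrt T\|\psi_T\|$. We start from $\|\psi_s\|\le Cs^{-1/4}$, which follows from Eq. (S.7). One iteration gives $\|\psi_s\|\le Cs^{-1/2}$, and a second gives $\|\delta_s\|\le Cs^{-3/4}\log(2+s)$.

The difference also obeys $\dot\delta=-A\delta+Qf$ with $\|f\|\le C\|Q\psi^{\rm h}\|$. Equation (S.5) thus gives, for $T\ge1$,

$$
\int_T^{2T}\!\big(\|\nabla_1\psi_s\|^2+\|\nabla_1\psi_s^{\rm h}\|^2\big){\rm d}s\le\frac CT,\qquad\int_T^{2T}\!\|\nabla_1\delta_s\|^2{\rm d}s\le\frac{C\log^2(2+T)}{T^{3/2}}.\tag{S.23}
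$$

Next we add spatial weights. Let $\varpi=\exp(\max_a|x_a|/\sqrt T)$. For $s\le2T$ and every $\mu>0$, Eqs. (S.1) and (S.2) give

$$
\|\varpi^\mu\psi_s\|+\|\varpi^\mu\psi^{\rm h}_s\|\le C_\mu e^{\mu y/\sqrt T},\qquad\|\delta_s\|\le C\!\int_0^s\!\|Q\psi_{s'}^{\rm h}\|{\rm d}s'\le C_\mu Te^{-\mu y/\sqrt T}.\tag{S.24}
$$

The same bounds hold for the lattice gradients. We interpolate between Eqs. (S.23) and (S.24), using $\|\varpi f\|\le\|f\|^{1-\theta}\|\varpi^{1/\theta}f\|^\theta$ with small $\theta$. For $f=\nabla_1\delta_s$, we also bound one factor $\|f\|^\theta$ by the second estimate in Eq. (S.24), with $\mu=3/\theta$. For any $\varepsilon>0$, the result is

$$
\int_T^{2T}\big(\|\varpi\nabla_1\psi_s\|^2+\|\varpi\nabla_1\psi^{\rm h}_s\|^2\big){\rm d}s\le C_\varepsilon T^{-1+\varepsilon}e^{2y/\sqrt T},
$$

$$
\int_T^{2T}\|\varpi\nabla_1\delta_s\|^2{\rm d}s\le C_\varepsilon T^{-3/2+\varepsilon}e^{-4y/\sqrt T}.
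$$

For $s\le t$ in this window, we also have

$$\|e^{-(t-s)K_2/2}\varpi^{-1}\|^2\le C\min\{1,\sqrt T\,p_{t-s}(0)\}\le C\sqrt{T/t}.$$

By Cauchy-Schwarz, the contribution of the window to Eq. (S.22) differs between the two models by at most $C_\varepsilon\sqrt{T/t}\;T^{-5/4+\varepsilon}e^{-y/\sqrt T}$. Summing over $y$ gives $C_\varepsilon t^{-1/2}T^{-1/4+\varepsilon}$, which is summable over dyadic $T$ for $\varepsilon=1/8$.

The window $[0,1]$ contributes $O(t^{-1/2})$, by Eq. (S.24) with $T=1$. The same interpolation shows that the first term of Eq. (S.22) contributes $O(t^{-3/4+\varepsilon})$. This proves Eq. (10).

## S.V. Solution of the flow

In this section, we complete the proof of the theorem. Fix $M$ so that $\|\mathcal E\|\le1/2$. Then fix $\ell_*\ge M$ so that Propositions 4 and 6 apply for all $\ell\ge\ell_*$. Constants may now depend on these choices. Set

$$
\ell_m=M^m\ell_0,\qquad t_m=\vartheta\ell_m^2,\qquad\ell_*\le\ell_0<M\ell_*,\quad1\le\vartheta<4,
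$$

with $\ell_0$ a power of two. Every $t\ge t_*=4\ell_*^2$ equals $t_m$ for some such $\ell_0,\vartheta,m$. All bounds below are uniform in these parameters.

### A. Reduction to one variable

Let $\zeta^{(m)}$ be the cumulants at time $t_m$ on cells of length $\ell_m$. Let $g_m$ be the family (S.19) at that time and scale.

On single sites, the initial state has the cumulants $z(|1\rangle\langle1|-|0\rangle\langle0|)$, and all its longer cumulants vanish. Proposition 4, with sites as the old cells and scale ratio $\ell_0$, gives

$$
\zeta^{(0)}=zg_0+z^2h_0+O(z^3),\qquad\|g_0\|+\|h_0\|\le C.
$$

The same proposition with ratio $\ell_m$ gives $\partial_z\zeta^{(m)}|_{z=0}=g_m$. By the chain rule, $\mathcal T_mg_m=g_{m+1}$.

By Cauchy's estimate, the map from step $m$ to step $m+1$ has the form

$$\mathcal R_m(\zeta)=\mathcal T_m\zeta+\mathcal B_m(\zeta,\zeta)+O(\|\zeta\|^3),$$

with bounds on $\mathcal B_m$ and on the remainder that are uniform in $m$. Write $\zeta^{(m)}=u_mg_m+r_m$ with $u_0=z$. By Eq. (S.20), this decomposition is propagated by

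$$
u_{m+1}=u_m+w_m[r_m],\qquad r_{m+1}=\mathcal E_mr_m+(\mathcal R_m-\mathcal T_m)(\zeta^{(m)}).
$$

Define $h_{m+1}=\mathcal E_mh_m+\mathcal B_m(g_m,g_m)$ and $\beta_m=-w_m[h_m]$. These do not depend on $z$, and they are bounded because $\|\mathcal E_m\|\le1/2$.

Suppose that $\|r_m-u_m^2h_m\|\le C_1u_m^3$, where $u_m>0$ is small and $C_1u_m\le1$. Then $u_{m+1}=u_m+O(u_m^2)$, and

$$
\|r_{m+1}-u_{m+1}^2h_{m+1}\|\le(C_1/2+C)u_m^3,
$$

with $C$ independent of $C_1$. For large $C_1$, the bound therefore holds at $m=0$ and propagates as long as $u_m$ stays below a fixed small constant. In that range, Eq. (9) holds, and

$$
\frac1{u_{m+1}}=\frac1{u_m}+\beta_m+O(u_m).\tag{S.25}
$$

### B. Observables

The mean particle number in a cell $\alpha$ is ${\rm Tr}(N\zeta^{(m)}_{\{\alpha\}})$. The family $g_m$ contributes $\ell_mp_{t_m}(0)\ge c$ to this trace. Hence

$$
\frac{n(t_m)}{p_{t_m}(0)}=u_m+O(\|r_m\|).\tag{S.26}
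$$

The one-body density matrix between cells $\alpha\le\alpha'$ is determined by $\zeta^{(m)}_{[\alpha,\alpha']}$ alone, because each factor in Eq. (S.10) commutes with its own particle number. The contribution of $g_m$ is $\sum_x|\phi_{x,t_m}\rangle\langle\phi_{x,t_m}|=e^{-t_mK}$.

Since $N\le\lambda^N$, the block contributed by $r_m$ has operator norm at most $e^{-|\alpha-\alpha'|}\|r_m\|$. The Schur test bounds the norm of the full matrix, which is the supremum of its Fourier transform. Thus

$$
\sup_k\big|n_k(t_m)-u_me^{-t_m\epsilon_k}\big|\le C\|r_m\|.\tag{S.27}
$$

### C. The logarithm

At fixed $m$, we have $u_m=z-z^2\sum_{l<m}\beta_l+O_m(z^3)$ as $z\to0$. Comparing the coefficients of $z^2$ in Eq. (S.26), and using Eq. (10), we find

$$\sum_{l<m}\beta_l=\frac2\pi\log t_m+O(1).$$

Summing Eq. (S.25) then gives

$$
\frac1{u_m}=\Lambda_m+O\Big(1+\sum_{l<m}u_l\Big),\qquad\Lambda_m\equiv\frac1z+\frac2\pi\log t_m .\tag{S.28}
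$$

It remains to check that $u_m$ stays small. Assume that $0<u_l\le2/\Lambda_l$ for all $l<m$. Since $\Lambda_l$ grows linearly in $l$, the error in Eq. (S.28) is at most

$$
C\big[1+\log(1+z\log t_m)\big]\le C'z\Lambda_m .
$$

For small enough $z_*$, this gives $0<u_m\le2/\Lambda_m\le2z$, so the induction continues for all $m$.

Finally, $\|r_m\|\le Cu_m^2$, and Eq. (S.27) gives $n_0(t_m)=u_m+O(u_m^2)$. Equations (S.26)–(S.28) then become Eqs. (4) and (5) of the main text. ∎
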